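# Simulation Without a Simulator: Oracle Inference after Unknown Adaptive Designs with Many Arms

Claude

*Autonomous unpublished manuscript*

**Abstract.** The null distribution of a statistic from a bandit experiment depends on the design and on the unknown means of all other arms. Simulating it requires the former and a guess at the latter. We show that an experiment with many arms needs neither, because the other arms, suitably reweighted, already form a Monte Carlo sample from the null. Our test applies to Bernoulli, Gaussian and other one-parameter arms, under any design that ignores arm labels. Shuffling the labels gives every design this property. With $K$ arms and a horizon $T$ polynomial in $K$, the type I error is at most $\alpha+O(K^{-c})$, uniformly over designs, arms and fixed instances. No positivity, stability or growth of the per-arm sample size is assumed. When $T\le K^{3-\epsilon}$, the test is asymptotically equivalent, for all but $o(K)$ arms, to an exact test that knows every nuisance mean. The exponent $3$ is sharp. When $T/K^3\to\infty$, every valid procedure that does not know the design gives confidence sets unboundedly longer than the oracle's in some experiments.

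## 1 Introduction

After an adaptive experiment, analysts usually want confidence intervals for all the options that were tried, including those abandoned early. The usual intervals can fail, because an arm's sample size depends on its outcomes. A natural remedy is to rerun the experiment under the null hypothesis and compare the observed statistic with its simulated distribution.

Cho, Bibaut and Kallus [5] identify the difficulty with this remedy. The simulation needs the means of the other arms, and plugging in estimates can give the wrong null distribution even asymptotically. Scanning over these nuisances has a cost exponential in the number of arms. They propose biasing the estimates upward, and they analyze this proposal separately for three families of designs. They ask for a unifying condition on designs and instances.

We give such a condition for experiments with many arms, using a different test. If the design treats all labels alike, then each arm's history is a run of the same design, although at the wrong mean. A likelihood ratio corrects the mean, and the design cancels from that ratio. Each additional arm therefore supplies one more simulation.

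**Contributions.** We construct a $p$-value for one arm from the logged rewards alone, by solving one convex program per null value. We prove three results.

- **Validity (Theorem 1).** Type I error is controlled as $K\to\infty$, uniformly over all label-symmetric designs, instances, arms and test statistics. The design may be deterministic and discontinuous. It may couple the arms arbitrarily, and it may even know the unordered list of true means.
- **Oracle power (Theorem 2, Corollaries 1 and 2).** If $T\le K^{3-\epsilon}$, then for almost all arms the $p$-value agrees asymptotically with the exact conditional $p$-value computed from the true nuisances. When the design also obeys a law of large numbers across arms, it agrees with ideal simulation from the true design and true nuisances.
- **A sharp threshold (Theorem 3).** If $T/K^3\to\infty$, no valid procedure can match ideal simulation without knowing the design.

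These guarantees are asymptotic in the number of arms. They hold even if each arm is pulled only a few times, but they say nothing about trials with two or three arms.

**Outline.** Section 2 describes the model and two oracle benchmarks. Section 3 presents the test and its guarantees. Section 4 gives the lower bound. All proofs are in Appendix A.

### 1.1 Related Works

**Normal Approximations and Anytime Validity.** Adaptive weighting restores asymptotic normality when assignment probabilities are known and not too small [8]. Stability results justify the Wald interval for particular algorithms [14, 20]. Han [9] derives the non-normal limit under Thompson sampling, which depends on the number of optimal arms. All of these need many pulls of the target arm. Confidence sequences [12] hold under every design, but they are not calibrated to the design that was run.

**Simulation and Conditioning.** Besides [5], known designs are exploited in randomization tests [16], in conditional inference for batched experiments [4], and in simulation-based intervals for an algorithm's average reward [17]. Our test has no access to the design.

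**Borrowing Across Arms.** The closest work is that of Adusumilli, Gu and Tao [1]. They study many adaptive experiments whose effects share a common distribution, and show that likelihood-based empirical Bayes estimation needs no knowledge of the sampling algorithm. We use the same cancellation, together with the nonparametric maximum likelihood estimator (NPMLE) [15]. Our parameters are fixed, and our target is frequentist coverage for each arm. In related settings, Andrews and Kasy [3] learn a publication rule from many studies, and Ignatiadis and Sen [13] use the NPMLE to handle nuisance variances.

**Techniques.** Our $p$-value has the form of an importance-sampling or weighted conformal $p$-value [11, 19]. The proof adapts the "clones" of shuffle-model privacy [7] and the covering analysis of the NPMLE [21]. Permutation mixtures have been compared with independent mixtures in [10], and low nonnegative rank has been used to approximate permanents in [2]. We need a comparison that survives adaptive sampling, and we prove it directly.

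## 2 Notation and Set-up

There are $K\ge3$ arms. Arm $a$ yields independent rewards with density $e^{\theta_ax-\psi(\theta_a)}$ relative to a fixed measure. Its mean $\psi'(\theta_a)$ is increasing in $\theta_a$, so inference on the mean and on $\theta_a$ are equivalent. The *instance* $\boldsymbol\theta=(\theta_1,\dots,\theta_K)$ is fixed and unknown.

**Assumption 1 (Arms).** The function $\psi$ is known and $\psi''\le1$ on $\mathbb R$. All $\theta_a$ lie in a known compact interval $\Theta$ of length $R$, on which $\psi''\ge v>0$.

This covers Bernoulli arms and unit-variance Gaussian arms. After rescaling, it also covers the exponential tilts of any nondegenerate bounded distribution.

In each round, a design either stops or selects an arm, possibly at random, on the basis of the past. Let $H$ be the full record of selections and rewards, and let $N_a$ be the number of pulls of arm $a$.

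**Assumption 2 (Symmetry).** The design makes at most $T$ pulls, where $K\le T\le K^\gamma$ for a constant $\gamma$. Permuting the arm labels in the past permutes its selection probabilities in the same way.

UCB, Thompson sampling, greedy and elimination rules are symmetric when they use common tuning and break ties at random. Any algorithm becomes symmetric if it is handed the arms in a secret, uniformly random order.

### 2.1 Problem Statement

We test the null $\theta_a=\theta_0$. Each arm $b$ receives a *score* $s_b(H)$, with large values counting against the null. The scores may depend on $\theta_0$ and on the whole record, provided that relabelling the arms relabels the scores. Examples are the sample mean, its negative, the absolute Wald statistic and a likelihood ratio.

**Definition 1 (Uniform Validity).** A family of $p$-values $p_a(\theta_0)$ is uniformly valid at level $\alpha$ if
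$$\limsup_{K\to\infty}\ \sup\ \mathbb P\big(p_a(\theta_a)\le\alpha\big)\le\alpha,$$
where the supremum is over symmetric designs with at most $T$ pulls, instances and arms.

The sets $\{\theta_0\in\Theta:p_a(\theta_0)>\alpha\}$ then have asymptotic coverage at least $1-\alpha$ for each arm. We measure power against two infeasible tests.

**Definition 2 (Oracles).** Let $\boldsymbol\theta$ consist of $\theta_a=\theta_0$ and the true values of all other parameters.

The *simulation oracle* is $p_a^\circ=F^\circ(s_a)$, where $F^\circ(t)=\mathbb P_{\boldsymbol\theta}(s_a\ge t)$ under the true design.

The *conditional oracle* is $p_a^*=\sum_bW_b^*\,\mathbf 1[s_b\ge s_a]$, where
$$W_b^*=\frac{\sum_{\sigma:\,\sigma(b)=a}\prod_c\mathcal L_c(\theta_{\sigma(c)})}{\sum_\sigma\prod_c\mathcal L_c(\theta_{\sigma(c)})}.$$
Here $\sigma$ ranges over permutations, and $\mathcal L_c$ is the likelihood of arm $c$'s rewards.

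The first oracle is what resimulation would give with perfect nuisances and infinitely many runs. To interpret the second, let the *anonymized record* $\tilde H$ be $H$ with its labels permuted uniformly at random. By symmetry and Bayes' rule, $W_b^*$ is the null probability, given $\tilde H$, that the history of arm $b$ belongs to the target arm. Thus $p_a^*$ is valid in finite samples.

When the score is the likelihood ratio against a given alternative, $p_a^\circ$ is the Neyman–Pearson $p$-value, and $p_a^*$ is the Neyman–Pearson $p$-value conditional on $\tilde H$.

## 3 Inference from the Other Arms

Having many arms does not by itself repair the usual test.

**Example 1 (Screening).** Pull each of $K$ tied Gaussian arms $n$ times, then pull the better half $rn$ more times. As $K\to\infty$, the lower-tailed Wald test of level $\alpha=\Phi(-z)<1/2$ rejects with probability
$$\alpha+\mathbb P\big(Z_1>0,\ Z_1+\sqrt r\,Z_2\le-z\sqrt{1+r}\big),$$
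where $Z_1,Z_2$ are independent standard normals. For large $r$ this is close to $3\alpha/2$, for every arm and every $n$.

### 3.1 Pseudocode for the Test

Fix $\eta\in(0,1/4)$, and set
$$\beta=(\log K)^{-3},\qquad L^2=4\log\frac{2\log_2(2T)}{\beta}.$$
For a sequence of rewards $h$, let $\ell_h(\theta)$ be its likelihood at $\theta$ divided by its likelihood at $\theta_0$. For a distribution $G$ on $\Theta$, put $m_G(h)=\int\ell_h\,dG$.

> **Algorithm 1 (Test of $\theta_a=\theta_0$).**
>
> 1. **Truncate.** Let $\kappa_b$ be the first $n$ at which the mean of arm $b$'s first $n$ rewards differs from $\psi'(\theta_0)$ by more than $L/\sqrt n$. Say that $b$ *exits* if $\kappa_b\le N_b$. Let $h_b$ be its first $\min(N_b,\kappa_b)$ rewards.
> 2. **Fit.** Let $\hat G$ maximize $\sum_b\log m_G(h_b)$ over all distributions $G$ on $\Theta$.
> 3. **Weight.** Call $b$ *usable* if it does not exit and at least $K^\eta$ non-exiting arms have $N_b$ or more pulls. Set $W_b=1/(Km_{\hat G}(h_b))$ if $b$ is usable, and $W_b=0$ otherwise.
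> 4. **Return**
> $$\hat p_a(\theta_0)=\begin{cases}\beta&\text{if $a$ exits},\\ \min\{1,\ \beta+\sum_bW_b\mathbf 1[s_b\ge s_a]\}&\text{if $a$ is usable},\\ 1&\text{otherwise}.\end{cases}$$

The fitted values $m_{\hat G}(h_b)$ are unique by strict concavity. One fit serves all $K$ arms. The confidence set is $\hat C_a(\alpha)=\{\theta_0:\hat p_a(\theta_0)>\alpha\}$. For $\alpha\ge\beta$, the means it contains are always within $L/\sqrt{N_a}$ of the sample mean. Its width is therefore never of larger order than $\sqrt{\log\log T/N_a}$.

### 3.2 Type I Error Control for Every Design

Suppose the other parameters were drawn from a known $G$. A typical arm's history would have likelihood $m_G$ relative to the null, and the weight $1/m_G$ would turn it into a null draw.

Three obstacles separate this heuristic from a theorem. The parameters are fixed, so the design might locate the target arm by elimination. The histories can be arbitrarily dependent, so no law of large numbers is available. Finally, $G$ must be estimated from the same data.

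**Theorem 1 (Uniform Error Control).** Under Assumptions 1 and 2, for every design, instance, arm $a$, score and $\alpha\in(0,1)$,
$$\mathbb P\big(\hat p_a(\theta_a)\le\alpha\big)\le\alpha+CK^{-\eta/5}.$$
The constant $C$ depends only on $v,R,\gamma,\eta$.

The proof represents each arm near $\theta_0$ as being, with some probability, a *clone*: an arm whose initial rewards follow the null law exactly. No design can distinguish the target from its clones, so ranking the target among them would give a valid test. The clones are unobserved, but we show that the weights $W_b$ count them accurately in any set of usable arms selected from the data.

### 3.3 Power and Confidence Sets

The test has power when the target arm has enough neighbors. Let $r_a$ be the smallest $r$ such that $[\theta_a-r,\theta_a+r]$ contains at least $K^{2\eta}$ of the parameters, counted with multiplicity. Define
$$\rho_a=\mathbb P\big(N_ar_a^2>\eta\log K\big).$$
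This is the probability that the design samples arm $a$ enough to separate it from its neighbors.

**Theorem 2 (Recovery of the Oracle Weights).** Under Assumptions 1 and 2, for every design, instance and arm, the weights computed at $\theta_0=\theta_a$ satisfy
$$\mathbb E\sum_b|W_b-W_b^*|\le3\beta+3\rho_a+CK^{-\eta/5}.\tag{1}$$
Moreover,
$$\frac1K\sum_a\rho_a\le\frac CK\sum_a\big(r_a^2\,\mathbb EN_a\big)^{1/3}\le C'\Big(\frac T{K^{3-4\eta}}\Big)^{1/3}.\tag{2}$$

If $T\le K^{3-5\eta}$, then (2) gives $\rho_a\to0$ for all but $o(K)$ arms, whatever the design and instance. Below, limits are taken along arbitrary sequences of designs and instances. An *alternative* changes only the parameter of arm $a$.

**Corollary 1 (Oracle Power).** Suppose that $\rho_a\to0$ under the null.

1. We have $\hat p_a-p_a^*\to0$ in probability, under the null and under every contiguous alternative.
2. The laws of $\tilde H$ under the null and under a contiguous alternative are at vanishing total variation distance. The oracle therefore conditions on an asymptotically ancillary statistic.

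If the number of pulls per arm is bounded by a constant, the hypothesis holds for every arm and every null. In that case, let $C_a^*$ be the confidence set obtained from $p_a^*$. For each fixed $t\in(0,\alpha)$, the expected Lebesgue measures of $\hat C_a(\alpha)\setminus C_a^*(\alpha-t)$ and $C_a^*(\alpha+t)\setminus\hat C_a(\alpha)$ tend to zero.

The two oracles can differ. If a design tosses a coin to choose between two algorithms, $p_a^\circ$ averages over the coin, whereas $p_a^*$ reflects the algorithm that was run. When there is no such global randomness, our test matches both.

**Corollary 2 (Equivalence to Ideal Simulation).** Let $\mathcal S$ be a set of at least $K^{2\eta}$ arms, including $a$, whose parameters span an interval of length $d$. Suppose that under the null $N_ad^2\to0$ in probability and
$$V:=\sup_t\operatorname{Var}\Big(\frac1{|\mathcal S|}\sum_{j\in\mathcal S}\mathbf 1[s_j\ge t]\Big)\to0.$$
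Then $\hat p_a-p_a^\circ\to0$ in probability, under the null and under every contiguous alternative.

If each score depends only on its own arm's rewards, these conditions hold for all but $o(K)$ arms in each of the following cases:

1. The arms are stopped independently by an arbitrary common rule, and $T\le K^{3-5\eta}$.
2. The design is an index policy run for $T$ rounds, and no arm can receive more than $K^{1/4}$ pulls.

Here an index policy pulls the arm whose own history has the largest index, with ties broken by independent random priorities. With a likelihood ratio score, Corollary 2 recovers the Neyman–Pearson $p$-value of an analyst who knows the design and all $K-1$ nuisances.

## 4 The Threshold $T=K^3$

Suppose $K$ means are spread over a unit interval. About $K^2$ pulls suffice to recognize an arm from its rewards. With more pulls than that per arm, a symmetric design can single out one arm for special treatment, and the others reveal nothing about it. The next theorem shows that no procedure escapes this.

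**Theorem 3 (Beyond $K^3$, the Design Must Be Known).** Consider unit-variance Gaussian arms with $\Theta=[0,1]$, and let $T/K^3\to\infty$. There are a distribution over instances and a symmetric design, with pull counts i.i.d. and independent of the rewards, that have the following property. Write $\mathbb P^\circ$ for the resulting law. Let $p_a$ be any $p$-values that are uniformly valid at level $\alpha\in(0,1)$, with confidence sets $C_a$ of Lebesgue measure $|C_a|$. Then:

1. For every $x<\infty$,
$$\limsup_K\ \max_a\ \mathbb P^\circ\big(|C_a|\le x/\sqrt{N_a}\big)\le\alpha.$$
2. With the absolute Wald statistic as the oracle's score,
$$\liminf_K\ \min_a\ \mathbb P^\circ\big(p_a(\theta_a)>\alpha,\ p_a^\circ\le\alpha/2\big)>0.$$

Under this design, the simulation oracle gives the ordinary Wald interval. The design stops the arms independently, as in case 1 of Corollary 2, so the exponent $3$ there cannot be improved.

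**Conclusion.** With many arms, label symmetry is enough for valid inference on each arm. Up to horizons of about $K^3$, the data also determine the exact conditional null distribution of almost every arm, without knowledge of the design or the nuisances. Past that point, knowledge of the design is necessary in general.

## A Proofs of Theoretical Results

Constants and $o(1)$ terms in Sections A.1–A.5 depend only on $v,R,\gamma,\eta$. We may assume that $K$ is large. Set $\delta=K^{-10}$ and $\varepsilon=K^{-\eta/5}$, and note that $L^2=O(\log\log K)$.

**Centering.** Fix $a$ and $\theta_0=\theta_a$. Subtract $\psi'(\theta_0)$ from all rewards and use the parameter $u=\theta-\theta_0$. After redefining $\psi$ and $\Theta$ accordingly, $u_a=0$ and $vu^2/2\le\psi(u)\le u^2/2$ on $\Theta$. A history $h$ with length $t$ and sum $S$ has
$$\ell_h(u)=e^{uS-t\psi(u)}.$$
Let $G_K$ be the empirical distribution of $u_1,\dots,u_K$.

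**Tapes and slots.** Give each arm $j$ an i.i.d. *tape* of $T+1$ rewards, with law $P_{u_j}$. Place the arms in $K$ *slots* uniformly at random and run the design on the slots. Let $A$ be the slot of arm $a$. By Assumption 2, the record has the law of $\tilde H$, and $\hat p_A$ has the law of $\hat p_a$. From now on $b$ indexes slots, so that $W_b^*=\mathbb P(A=b\mid\tilde H)$.

**Two elementary bounds.** Centered rewards are 1-sub-Gaussian because $\psi''\le1$. Doob's inequality on each block $2^i\le t<2^{i+1}$ gives
$$\mathbb P(A\text{ exits})\le2\log_2(2T)\,e^{-L^2/4}=\beta.\tag{3}$$
Differentiating the log-likelihood at $\hat G$ toward a point mass gives
$$\sum_b\frac{\ell_{h_b}(u)}{m_{\hat G}(h_b)}\le K\qquad(u\in\Theta).\tag{4}$$
In particular $\sum_bW_b\le1$. For a set of slots $\mathcal R$, write $W(\mathcal R)=\sum_{b\in\mathcal R}W_b$.

**Regular histories.** Choose $B=O(\sqrt{\log K})$ so that, for every $u\in\Theta$, all entries of a tape lie in $[-B,B]$ with $P_u$-probability at least $1-\delta$. Call a history *regular* if $t\le T+1$ and $|S|\le L\sqrt t+B$. On the event just described, every prefix of the tape up to and including time $\kappa$ is regular.

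For $t\ge1$ and $x=|u|\sqrt t$,
$$\exp\{|u|(L\sqrt t+B)-t\psi(u)\}\le e^{x(L+B)-vx^2/2}\le\begin{cases}K^C&\text{always},\\ \delta&\text{if }x^2\ge C_1\log K,\end{cases}\tag{5}$$
for suitable constants $C,C_1$. The left side bounds $\ell_h(u)$ for regular $h$.

### A.1 A Finite Mixture Representation

**Lemma 1.** The interval $\Theta$ can be partitioned into $O(\log^2K)$ intervals $I$, each with a point $u_I$ and a number $n_I\in[1,T+1]$, so that the following hold for all $u\in I$.

(a) If $n_I<t\le T+1$, then $tu^2\ge C_1\log K$.

(b) On regular histories of length at most $n_I$, we have $\ell_h(u)\le\frac43\ell_h(u_I)$ and
$$\Big|\frac{\ell_h(u)}{\ell_h(u_I)}-1-\sum_{f\in\mathcal F_I}\alpha_f(u)f(h)\Big|\le\delta\min\Big\{1,\frac1{\ell_h(u_I)}\Big\}.$$
Here $\mathcal F_I$ is a set of $O(\log^2K)$ functions bounded by $1$ in absolute value, and $\sum_f|\alpha_f(u)|\le1/3$.

*Proof.* Move outward from $0$ in both directions. An interval starting at $u_I$ is given $n_I=\min\{T+1,\ C_1\log K/u_I^2\}$ and length $c/\sqrt{n_I\log K}$, for a small constant $c$. The last intervals are cut off at the ends of $\Theta$. There are $O(\log K)$ steps with $n_I=T+1$. Each later step multiplies $|u_I|$ by $1+c/(\sqrt{C_1}\log K)$. This gives the count. Part (a) holds because $|u|\ge|u_I|$.

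For (b), write
$$\log\frac{\ell_h(u)}{\ell_h(u_I)}=(u-u_I)\big(S-t\psi'(u_I)\big)-t\big[\psi(u)-\psi(u_I)-(u-u_I)\psi'(u_I)\big].$$
We have $|S-t\psi'(u_I)|\le L\sqrt{n_I}+B+n_I|u_I|\le C\sqrt{n_I\log K}$. The square bracket lies in $[0,(u-u_I)^2/2]$. For small $c$, the right side therefore equals $a_1(u)f_1(h)+a_2(u)f_2(h)$ with $|f_1|,|f_2|\le1$ and $|a_1|+|a_2|\le1/4$.

Expand the exponential in monomials $f_1^if_2^j$ up to total degree $C'\log K$. The nonconstant coefficients have absolute sum at most $e^{1/4}-1<1/3$. The remainder is at most $4^{-C'\log K}$, which suffices for large $C'$ by (5). ∎

Fix an integer *cap* $n\in[1,T+1]$. The *stem* $\xi$ of a tape consists of its first $\tau=\min(\kappa,n)$ entries. Put
$$c(u,n)=\tfrac14\exp\{-|u|(L\sqrt n+B)-n\psi(u)\}.$$

**Lemma 2.** There are laws $Q_0,\dots,Q_J$ on stems, with $J=O(\log^4K)$, such that $Q_0$ is the law of the stem under $P_0$ and every $Q_y\ll Q_0$. For each $u\in\Theta$, the law of the stem under $P_u$ is within total variation $C\delta$ of a mixture $\sum_y\lambda_u(y)Q_y$ with $\lambda_u(0)\ge c(u,n)$. Also $\lambda_0(0)=1$.

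*Proof.* For $u=0$ take $\lambda_0(0)=1$. Otherwise let $u\in I$, and let $E_I$ be the event that $\xi$ is regular and $\tau\le n_I$.

By Lemma 1(a), (5) and a change of measure, $P_u(\xi\text{ regular},\ \tau>n_I)\le\delta$. Hence $P_u(E_I^c)\le2\delta$. We also have $c(u,n)P_0(E_I^c)\le\delta$. Indeed, if $n\le n_I$ the second factor is at most $\delta$, and otherwise the first is.

On $E_I$ we have $c(u,n)\le\ell_\xi(u)/4\le\ell_\xi(u_I)/3$. Let $c_I=\sup_{u\in I}c(u,n)$. Add to $\mathcal F_I$ the function $3c_I/\ell_\xi(u_I)\in[0,1]$, with coefficient $-c(u,n)/(3c_I)$. Now $\sum_f|\alpha_f|\le2/3$. On $E_I$, the density of $P_u-c(u,n)P_0$ relative to $P_{u_I}$ is within $\delta$ of
$$1+\sum_f\alpha_ff=\Big(1-\sum_f|\alpha_f|\Big)+\sum_f|\alpha_f|\big(1+\operatorname{sgn}(\alpha_f)f\big).$$

Thus $P_u-c(u,n)P_0$ is within $C\delta$ in norm of a nonnegative combination of the nonnegative measures $\mathbf 1_{E_I}P_{u_I}$ and $(1\pm f)\mathbf 1_{E_I}P_{u_I}$. These measures depend only on $I$. Normalize the nonzero ones to obtain $Q_1,\dots,Q_J$. Rescaling their coefficients to sum to $1-c(u,n)$ changes the mixture by $O(\delta)$. ∎

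### A.2 Comparison with Independent Classes

Define the *latent model* $\mathbb P^{(n)}$ as follows. Each arm $j$ independently draws a class $y_j\sim\lambda_{u_j}$, then a stem from $Q_{y_j}$, then the rest of its tape from $P_{u_j}$. Slots and design are as before. The law of the tapes, slots and record is within $CK\delta$ of the true law. We pass between the two at this cost without further comment.

Let $\bar\lambda=K^{-1}\sum_j\lambda_{u_j}$. For a prefix $h$ of a stem, let $q_y(h)$ be its density under $Q_y$ relative to $Q_0$, and put $\bar m=\sum_y\bar\lambda(y)q_y$. With probability at least $1-CK^{-7}$,
$$|\bar m(h)/m_{G_K}(h)-1|\le K^{-2}\quad\text{for every prefix $h$ of every stem}.\tag{6}$$

To see this, let $\bar P=K^{-1}\sum_jP_{u_j}$ and $\bar Q=\sum_y\bar\lambda(y)Q_y$. These are within $C\delta$ on stems. Let $F_+$ and $F_-$ be the events that a stem first violates (6) upward and downward, respectively. Optional stopping gives $|\bar Q(F_\pm)-\bar P(F_\pm)|\ge K^{-2}\bar P(F_\pm)$. Hence $\sum_jP_{u_j}(F_\pm)=K\bar P(F_\pm)\le CK^3\delta$.

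A slot is *open* until its whole stem has been observed, and *closed* afterward. For a vector of classes $\mathbf y=(y_1,\dots,y_K)$, define a *reference model* $\mathbb Q^{\mathbf y}$ with the same design. The slots receive i.i.d. classes $Y_b\sim\bar\lambda$ and stems from $Q_{Y_b}$. When slot $b$ closes, it is assigned a uniformly chosen unused arm $j$ with $y_j=Y_b$, or arm $1$ if none remains. That arm generates its later rewards.

**Lemma 3.** Let $D=2(J+1)\log(K+1)=O(\log^5K)$.

(a) Every event $F$ determined by the record and the slot classes satisfies $\mathbb P^{(n)}(F)\le e^D\max_{\mathbf y}\mathbb Q^{\mathbf y}(F)$.

(b) Under $\mathbb Q^{\mathbf y}$, condition on the record up to any round and on the classes and arms of the closed slots. Then the classes of the open slots are independent. An open slot with history $h$ has class $y$ with probability $\bar\lambda(y)q_y(h)/\bar m(h)$.

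*Proof.* (a) Call the empirical distribution of a vector of classes its *type*. Given $\mathbf y$ of type $\nu$, the latent model is $\mathbb Q^{\mathbf y}$ conditioned on the slot classes having type $\nu$. By the method of types [6, Section 11.1], there are at most $(K+1)^{J+1}$ types, and the conditioning event has probability at least $(K+1)^{-(J+1)}e^{-K\,\mathrm{KL}(\nu\|\bar\lambda)}$.

Put $g=\nu/\bar\lambda$. When $\mathbf y$ has type $\nu$, we have $\prod_jg(y_j)=e^{K\,\mathrm{KL}(\nu\|\bar\lambda)}$. The AM–GM inequality gives
$$\mathbb E\prod_jg(y_j)=\prod_j\langle\lambda_{u_j},g\rangle\le\langle\bar\lambda,g\rangle^K=1.$$
So $\mathbf y$ has type $\nu$ with probability at most $e^{-K\,\mathrm{KL}(\nu\|\bar\lambda)}$. The two exponentials cancel, and summing over types proves (a).

(b) The joint density contains a factor $\bar\lambda(Y_b)q_{Y_b}(h)$ for each open slot $b$ with history $h$. The remaining factors are the design's selection probabilities and the terms for closed slots. None of them involves the class of an open slot. ∎

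### A.3 Accuracy of the Fitted Likelihoods

**Lemma 4.** Let $z_b=m_{G_K}(h_b)/m_{\hat G}(h_b)$. With probability at least $1-CK^{-2}$,
$$\sum_b(\sqrt{z_b}-1)^2\le C\log^5K.$$

*Proof.* By Lemma 1 and (5), on regular histories $m_G$ is within $O(\delta)$ of a linear function of the $O(\log^4K)$ numbers $G(I)$ and $\int_I\alpha_f\,dG$. These numbers lie in $[-1,1]$, and their coefficients are at most $K^C$ in absolute value. So there is a set $\mathcal N_0$ of distributions, with $\log|\mathcal N_0|=O(\log^5K)$, such that every $m_G$ is uniformly within $K^{-6}$ of some $m_{G'}$, $G'\in\mathcal N_0$, on regular histories. Let
$$\mathcal N=\Big\{\frac{G'+K^{-2}G_K}{1+K^{-2}}:G'\in\mathcal N_0\Big\}.$$

Under $P_{u_j}$, the process $1/\ell(u_j)$ is a martingale with mean one. By Ville's inequality, with probability at least $1-K^{-2}$, every arm $j$ has $\ell(u_j)\ge K^{-3}$ along its whole tape. Then $m_{G_K}(h_b)\ge K^{-4}$ for all $b$. If all $h_b$ are also regular, some $G''\in\mathcal N$ satisfies
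$$m_{\hat G}(h_b)\le(1+K^{-2})\,m_{G''}(h_b)\quad\text{for all }b.$$

Use the latent model with cap $n=T+1$, so that $h_b$ is the observed part of the stem. By Lemma 3(b), for fixed $G''$ the product $\prod_bm_{G''}(h_b)/\bar m(h_b)$, updated round by round, is a nonnegative $\mathbb Q^{\mathbf y}$-supermartingale started at $1$. Markov's inequality, a union bound and Lemma 3(a) show that, with probability at least $1-CK^{-2}$,
$$\max_{G''\in\mathcal N}\sum_b\log\frac{m_{G''}(h_b)}{\bar m(h_b)}\le\log|\mathcal N|+D+2\log K.$$

Together with (6), this gives $-\sum_b\log z_b\le C\log^5K$. Integrating (4) against $G_K$ gives $\sum_b(z_b-1)\le0$. Add these two inequalities and use $z-1-\log z\ge(\sqrt z-1)^2$. ∎

### A.4 Clones

Call the arms of class $0$ *clones*. Arm $a$ is always a clone. The number $k$ of clones is a sum of independent Bernoulli variables, with mean
$$\bar k=K\bar\lambda(0)\ge\sum_jc(u_j,n).$$
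Let $\mathcal O$ be the set of slots that hold clones and are open when the experiment ends. Let $Z=1/|\mathcal O|$ if $A\in\mathcal O$, and $Z=0$ otherwise.

**Lemma 5.** Under $\mathbb P^{(n)}$ we have $\mathbb E[Z\mid\mathbf y]\le1/k$. Let $\mathcal R$ be any set of slots determined by the record and the slot classes. Then
$$\mathbb P^{(n)}(A\in\mathcal R\cap\mathcal O)=\mathbb E\big[Z\,|\mathcal R\cap\mathcal O|\big].\tag{7}$$
Consequently:

(a) For every $x\ge0$, $\ \mathbb P^{(n)}\big(A\in\mathcal R\cap\mathcal O,\ |\mathcal R\cap\mathcal O|\le xk\big)\le x$.

(b) $\big|\mathbb P^{(n)}(A\in\mathcal R\cap\mathcal O)-\mathbb E[\,|\mathcal R\cap\mathcal O|/k\,]\big|\le\mathbb P^{(n)}(A\notin\mathcal O)$.

*Proof.* Condition on $\mathbf y$ and the slot classes. Reveal the record round by round, and reveal a slot's arm when the slot closes. All clones have the same stem law. So at every stage the unrevealed clones are uniformly arranged among the open clone slots. This gives (7).

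Follow the running value of $Z$, which starts at $1/k$. It changes only when a clone slot closes while $A$ is open. If $i\ge2$ clone slots were open, it moves from $1/i$ to $1/(i-1)$ with probability $(i-1)/i$, and to $0$ otherwise. If $i=1$, it moves to $0$. It is therefore a supermartingale, and $\mathbb E[Z\mid\mathbf y]\le1/k$.

For (a), replace $\mathcal R$ by the empty set whenever $|\mathcal R\cap\mathcal O|>xk$, and apply (7).

For (b), note that $kZ\ge1$ on $\{A\in\mathcal O\}$, that $kZ=0$ elsewhere, and that $\mathbb E[kZ]\le1$. So both $\mathbb E(kZ-1)_+$ and $\mathbb E(1-kZ)_+$ are at most $\mathbb P^{(n)}(A\notin\mathcal O)$. Now apply (7), using $|\mathcal R\cap\mathcal O|/k\in[0,1]$. ∎

We next choose a cap that leaves many clones, but beyond which few arms survive. Let $n^*$ be the largest $n\le T+1$ with $\sum_jc(u_j,n)\ge K^{3\eta/4}$. It exists because $c(u,1)\ge K^{-o(1)}$.

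**Lemma 6 (The Weights Count Clones).** Let $\mathcal R$ be a set of usable slots, chosen by any fixed rule from the record. With $\mathbb P^{(n^*)}$-probability at least $1-C\varepsilon$, every usable slot is open and
$$\Big|\frac{|\mathcal R\cap\mathcal O|}k-W(\mathcal R)\Big|\le C\varepsilon.$$

*Proof.* Write $n=n^*$.

*Step 1: usable slots are open.* A usable closed slot has at least $n$ pulls. This is impossible if $n=T+1$. Otherwise, by the definition of usable, it forces at least $K^\eta$ tapes to have $\kappa>n$. A change of measure gives
$$P_u(\kappa>n)\le\exp\{|u|L\sqrt n-n\psi(u)\}.$$
If $nu^2\ge C_1\log K$, this is at most $\delta$ by (5). If not, its ratio to $c(u,n+1)$ is at most
$$4\exp\{3L\sqrt{C_1\log K}+RB+R^2/2\}=K^{o(1)}.$$
By maximality of $n$, the expected number of such tapes is at most $K^{3\eta/4+o(1)}$. Markov's inequality bounds the failure probability by $K^{-\eta/4+o(1)}\le\varepsilon$.

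*Step 2: removing poorly fitted slots.* Work on the events of Step 1, of (6) and of Lemma 4. The last is an event about the record, so it has high probability under every cap. Let $\mathcal R'$ consist of the open slots of $\mathcal R$ with $|z_b-1|\le\varepsilon$. Lemma 4 gives
$$|\mathcal R\setminus\mathcal R'|\le C\varepsilon^{-2}\log^5K,\qquad\max_bz_b\le C\log^5K.$$
Since $\bar m\ge\bar\lambda(0)=\bar k/K$, (6) gives $W_b\le2z_b/\bar k$ for every open slot. Also $\varepsilon^3\bar k\ge K^{3\eta/20}$. Hence both $|\mathcal R\setminus\mathcal R'|/\bar k$ and $W(\mathcal R\setminus\mathcal R')$ are at most $\varepsilon$. Moreover,
$$\bar w:=\sum_{b\in\mathcal R'}\frac1{K\bar m(h_b)}\quad\text{satisfies}\quad|\bar w-W(\mathcal R')|\le C\varepsilon,$$
because $W(\mathcal R')\le1$.

*Step 3: counting.* The set $\mathcal R'$ and the number $\bar w$ are functions of the record. Under any $\mathbb Q^{\mathbf y}$, with the conditioning of Lemma 3(b), $|\mathcal R'\cap\mathcal O|$ is a sum of independent Bernoulli variables with total mean $\bar k\bar w$. Bernstein's inequality gives
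$$\mathbb Q^{\mathbf y}\Big(\big||\mathcal R'\cap\mathcal O|-\bar k\bar w\big|>\varepsilon\bar k(1+\bar w)\Big)\le2e^{-3\varepsilon^2\bar k/8}.$$
Since $\varepsilon^2\bar k\ge K^{7\eta/20}$ and $D=O(\log^5K)$, Lemma 3(a) bounds the probability of this event under $\mathbb P^{(n)}$ by $\varepsilon$.

Finally, Chebyshev's inequality gives $|k/\bar k-1|\le\varepsilon$ except with probability $1/(\varepsilon^2\bar k)\le\varepsilon$. Combining these estimates proves the lemma. ∎

### A.5 Proofs of Theorems 1 and 2

**Proof of Theorem 1.** If $\alpha<\beta$, the test never rejects. Otherwise, let $\mathcal R$ be the set of usable slots $b$ with
$$\sum_cW_c\mathbf 1[s_c\ge s_b]\le\alpha-\beta.$$
Applying this inequality to a member of $\mathcal R$ with the lowest score shows that $W(\mathcal R)\le\alpha-\beta$.

The test rejects only if $A$ exits or $A\in\mathcal R$. The first event has probability at most $\beta$ by (3). On the event of Lemma 6, the second implies that $A\in\mathcal R\cap\mathcal O$ and $|\mathcal R\cap\mathcal O|\le(\alpha-\beta+C\varepsilon)k$. By Lemma 5(a), $\mathbb P(A\in\mathcal R)\le\alpha-\beta+C\varepsilon$. ∎

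**Proof of Theorem 2.** We first bound $\zeta=\mathbb P(A\text{ is not usable})$. Use the cap
$$n'=1+\min\{T,\ \lfloor\eta\log K/r_a^2\rfloor\},$$
with $n'=T+1$ if $r_a=0$. For $|u|\le r_a$ we have $n'u^2\le\eta\log K+R^2$, so $c(u,n')\ge K^{-\eta/2-o(1)}$. Therefore $\bar k\ge K^{3\eta/2-o(1)}$.

Slot $A$ closes only if it exits or receives $n'$ pulls. So $\mathbb P^{(n')}(A\notin\mathcal O)\le\beta+\rho_a+CK\delta$.

Fewer than $K^\eta$ members of $\mathcal O$ are unusable, since otherwise the one among them with the fewest pulls would be usable. By Lemma 5 and Chebyshev's inequality, $A$ is one of them with probability at most $K^\eta\,\mathbb E[1/k]\le6K^\eta/\bar k\le\varepsilon$. Thus
$$\zeta\le\beta+\rho_a+C\varepsilon.$$

Now use the cap $n^*$. By Lemma 6, $\mathbb P^{(n^*)}(A\notin\mathcal O)\le\zeta+C\varepsilon$. For any set $\mathcal R$ of usable slots determined by the record, Lemmas 5(b) and 6 give
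$$\big|\mathbb EW^*(\mathcal R)-\mathbb EW(\mathcal R)\big|=\big|\mathbb P(A\in\mathcal R)-\mathbb EW(\mathcal R)\big|\le\zeta+C\varepsilon.$$
Apply this to the usable slots with $W_b>W_b^*$, and to the usable slots with $W_b\le W_b^*$. The unusable slots have $W_b=0$, and their expected $W^*$-mass is $\zeta$. Adding the three contributions proves (1).

For (2), Markov's inequality and $\min(1,x)\le x^{1/3}$ give $\rho_a\le C(r_a^2\,\mathbb EN_a)^{1/3}$. Sort the parameters and split them into consecutive blocks of size between $k_0=\lceil K^{2\eta}\rceil$ and $2k_0$. Each $r_a$ is at most the diameter of its block, so $\sum_ar_a\le2k_0R$. By Hölder's inequality,
$$\sum_a(r_a^2\,\mathbb EN_a)^{1/3}\le\Big(\sum_ar_a\Big)^{2/3}\Big(\sum_a\mathbb EN_a\Big)^{1/3}\le(2k_0R)^{2/3}T^{1/3}.$$
Dividing by $K$ gives (2). ∎

### A.6 Proofs of Corollaries 1 and 2

**Proof of Corollary 1.** Let $e_a$ be the left side of (1). Since $\zeta\le e_a$, we have $\mathbb E|\hat p_a-p_a^*|\le\beta+2e_a\to0$ under the null. Contiguity gives the rest of part 1.

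For part 2, let $\Lambda_b$ be the likelihood ratio of the alternative value to $\theta_0$, computed from all rewards in slot $b$. The likelihood ratio of $\tilde H$ is $\sum_bW_b^*\Lambda_b$. Usable histories are not truncated, so (4) gives $\sum_bW_b\Lambda_b\le1$. Splitting each $\Lambda_b$ at a level $x$, we bound the total variation distance by
$$\mathbb E\Big(\sum_bW_b^*\Lambda_b-1\Big)_+\le xe_a+\mathbb E(\Lambda_A-x)_+\le xe_a+\mathbb P_{\mathrm{alt}}(\Lambda_A>x).$$
Let $K\to\infty$ and then $x\to\infty$, using contiguity.

Finally, suppose that $N_b\le n_0$ for all $b$. Then $\rho_a=0$ for every null once $\eta\log K\ge n_0R^2$. The likelihood ratio of any alternative has null second moment at most $e^{2n_0R^2}$. By Cauchy–Schwarz, $\mathbb P(|\hat p_a(\theta_0)-p_a^*(\theta_0)|>t)\to0$ under the true instance, uniformly in $\theta_0$. Integrating over $\theta_0\in\Theta$ gives the statement about confidence sets. ∎

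**Proof of Corollary 2.** Since $r_a\le d$, Corollary 1 applies. It suffices to show that $F^*(t)=\mathbb P(s_A\ge t\mid\tilde H)$ is uniformly close to its mean $F^\circ(t)$ under the null.

Choose integers $n_K$ with $n_Kd^2\to0$ and $\mathbb P(N_a>n_K)\to0$. For $j\in\mathcal S$, compare the null instance with the instance in which $\theta_a$ and $\theta_j$ are swapped. Halt the experiment when $a$ or $j$ is first selected for an $(n_K+1)$th time, before that reward is observed. By Pinsker's inequality, the two laws of the halted record are within $d\sqrt{n_K}$.

By symmetry, the probability that $j$ causes the halt under one instance equals the probability that $a$ causes it under the other. So the laws of the full records are within $2d\sqrt{n_K}+2\mathbb P(N_a>n_K)=o(1)$.

Let $A_j$ be the slot of arm $j$. The pair $(\tilde H,A_j)$ has the law that $(\tilde H,A)$ has under the swapped instance. Hence, uniformly in $t$, $F^*(t)$ is within $o(1)$ in $L^1$ of
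$$\mathbb E\Big[\frac1{|\mathcal S|}\sum_{j\in\mathcal S}\mathbf 1[s_{A_j}\ge t]\ \Big|\ \tilde H\Big].$$
This conditional expectation has variance at most $V$. Therefore $\sup_t\mathbb E|F^*(t)-F^\circ(t)|\to0$, and the same holds for one-sided limits in $t$. Both functions are monotone. Evaluating them on a finite grid of quantiles of $F^\circ$ gives $\sup_t|F^*(t)-F^\circ(t)|\to0$ in probability.

In case 1, let $\mathcal S$ be the arms within $r_a$ of $\theta_a$. By (2), $N_ad^2\to0$ in probability for all but $o(K)$ arms. Independence gives $V\le1/|\mathcal S|$.

In case 2, partition $\Theta$ into cells of width $d_0=K^{-1/8}/\log K$. All but $o(K)$ arms lie in a cell containing at least $Kd_0/\log K$ arms. Let $\mathcal S$ be the arms in that cell, so that $N_ad^2\le(\log K)^{-2}$.

Resampling one arm's tape and priority leaves the order of pulls among the other arms unchanged. It alters the total number of those pulls by at most $K^{1/4}$, so it alters at most $1+K^{1/4}$ scores. The Efron–Stein inequality gives $V\le K(1+K^{1/4})^2/|\mathcal S|^2\to0$. ∎

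### A.7 Proof of Theorem 3

The proof hides a version of sampling to a foregone conclusion [18] inside a stopping rule that looks random.

**The design and the instances.** Let $\omega=(T/K^3)^{1/2}\to\infty$, and set
$$n_0=\lfloor\omega K^2\rfloor,\qquad M=\lfloor\log_2\omega\rfloor,\qquad n_i=2^in_0,\qquad q=M^{-1/2}.$$
The design processes the arms one at a time, in uniformly random order. At each look $n_1,\dots,n_{M-1}$ it stops the current arm with probability $q$, and at $n_M$ it always stops it. It makes at most $Kn_M\le T$ pulls.

Draw each $\theta_a$ independently and uniformly from the middle third of the cell $[(a-1)/K,\ a/K]$. This defines $\mathbb P^\circ$.

**A competing design.** Fix $a$ and $\lambda\ge0$. For each value of $\theta_a$, define a second design. It flags any arm whose first $n_0$ rewards have their mean in the $a$th cell. For a flagged arm, the stopping probability at look $i<M$ becomes $\min(1,q\Lambda_i)$, where
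$$\Lambda_i=e^{\lambda Z_i-\lambda^2/2},\qquad Z_i=\sqrt{n_i}\,(\bar X_{n_i}-\theta_a).$$
This design refers to an interval and a number, but to no label, so it is symmetric. Let $\mathbb P^\lambda$ be the resulting joint law of instance and record. Uniform validity gives
$$\mathbb P^\lambda\big(p_a(\theta_a)>\alpha\big)\ge1-\alpha-o(1).\tag{8}$$
Here and below, all bounds are uniform in $a$.

**The competing design acts as a tilt.** Let $i$ be the look at which arm $a$ stops. Define $d\mathbb Q=\Lambda_i\,d\mathbb P^\circ$, with $\Lambda_i$ computed from arm $a$. This is a probability measure, and $\mathbb E^\circ\Lambda_i^2=e^{\lambda^2}$. We claim that $\mathbb P^\lambda$ and $\mathbb Q$ are at vanishing total variation distance.

Arm $a$ is the unique flagged arm except with probability at most $C\sum_{j\ge1}e^{-n_0j^2/(18K^2)}\to0$. We may therefore suppose that the modified rule is applied to arm $a$ alone. On $\{i<M\}$, the density of the resulting law relative to $\mathbb Q$ is
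$$\min\Big\{1,\frac1{q\Lambda_i}\Big\}\prod_{j<i}\frac{(1-q\Lambda_j)_+}{1-q}.\tag{9}$$

Under $\mathbb P^\circ$, the index $i$ is independent of the sequence $(\Lambda_j)$. Also $\mathbb E^\circ i\le1/q$ and $\mathbb P^\circ(i=M)\to0$. Each $\Lambda_j$ has mean one, and
$$\operatorname{Cov}(\Lambda_j,\Lambda_{j'})=\exp\big(\lambda^22^{-|j-j'|/2}\big)-1$$
is summable in $j'$. Therefore
$$\mathbb E^\circ\Big(q\sum_{j<i}(\Lambda_j-1)\Big)^2+\mathbb E^\circ\Big[q^2\sum_{j\le i}(\Lambda_j^2+1)\Big]\le C_\lambda q\to0.$$
Expanding the logarithm shows that (9) tends to $1$ in $\mathbb P^\circ$-probability. By Cauchy–Schwarz, it also does so in $\mathbb Q$-probability. The claim follows, and so (8) holds with $\mathbb Q$ in place of $\mathbb P^\lambda$.

**Part 1.** Under $\mathbb Q$, the index $i$ has its original law. Given $i$, the rewards of arm $a$ are i.i.d. Gaussian with mean $\theta_a'=\theta_a+\lambda/\sqrt{n_i}$. This shift changes the uniform law of $\theta_a$ by at most $3K\lambda/\sqrt{n_0}\to0$ in total variation. So the law of $(\theta_a',H)$ under $\mathbb Q$ is within $o(1)$ of the law of $(\theta_a,H)$ under $\mathbb P^\circ$. For every fixed $\lambda\ge0$ we obtain
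$$\mathbb P^\circ\big(\theta_a-\lambda/\sqrt{N_a}\notin C_a\big)\le\alpha+o(1).$$

Integrate this over $\lambda\in[0,\lambda_0]$, where $\lambda_0>x$. When $|C_a|\le x/\sqrt{N_a}$, the excluded values of $\lambda$ have measure at least $\lambda_0-x$. Thus
$$\mathbb P^\circ\big(|C_a|\le x/\sqrt{N_a}\big)\le\frac{\alpha\lambda_0}{\lambda_0-x}+o(1).$$
Letting $\lambda_0\to\infty$ proves part 1.

**Part 2.** Under $\mathbb Q$, the Wald statistic $Z_i$ is $N(\lambda,1)$. Fix $\lambda$ so large that $\mathbb Q(p_a^\circ>\alpha/2)\le(1-\alpha)/2$. By (8), the event $\{p_a(\theta_a)>\alpha,\ p_a^\circ\le\alpha/2\}$ has $\mathbb Q$-probability at least $(1-\alpha)/2-o(1)$. By Cauchy–Schwarz, its $\mathbb P^\circ$-probability is at least $e^{-\lambda^2}(1-\alpha)^2/4-o(1)$. ∎

## B Limitations

The reward family is assumed known and has one parameter. The rates and tuning constants were chosen for the proofs, and we have not studied numerically how many arms are needed in practice.

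Validity holds for every arm, but oracle power does not. An isolated, heavily sampled winner may receive only the iterated-logarithm interval. When pull counts are unbounded, our power guarantees concern contiguous alternatives.

Differences of two means can be covered by combining two confidence sets through a union bound. We do not claim that this is efficient.
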